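\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\hM}{\widehat{M}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[Approximating $L^2$ invariants: sharp boundary estimates]
{Approximating $L^2$ invariants of covering spaces: Sharp boundary estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

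\begin{abstract}
We compare the Betti numbers of an arbitrary compact domain in a Galois
covering with its volume times the $L^2$ Betti numbers. The difference is
bounded on both sides by curvature integrals over the boundary, with optimal
exponents. We also characterize the F{\o}lner exhaustions for which the
approximation theorem of Dodziuk and Mathai holds. The main tool is a form of
the principle of not feeling the boundary which holds in trace norm, uniformly
for $0<t\le\infty$, with no restriction on the geometry of the boundary. Its
pointwise version characterizes amenability.
\end{abstract}

\maketitle

\section*{Introduction}

The $L^2$ Betti numbers of an amenable covering space can be recovered from
large compact pieces of it. Dodziuk and Mathai \cite{DM1} proved one inequality
by heat kernel methods and conjectured equality. The conjecture was settled by
combinatorial methods in \cite{DM2} and by Eckmann \cite{Ec}, and L\"uck and
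Schick \cite{LS} proved an analogue for signatures. In these papers the pieces
are subcomplexes of a periodic triangulation, or have uniformly regular
boundaries. Here we determine how much regularity is needed. We also show that
the heat kernel method gives an error term of the optimal order for all times,
including $t=\infty$.

Let $M$ be a closed connected Riemannian manifold of dimension $n\ge2$ and let
$\Gamma\to\hM\to M$ be a connected noncompact Galois covering, with $L^2$ Betti
numbers $b^j_{(2)}$. A \emph{domain} is a compact $n$-dimensional submanifold
$D\subset\hM$ with smooth boundary. An \emph{exhaustion} is a sequence of
connected domains with $D_k\subset\operatorname{int}D_{k+1}$ and
$\bigcup D_k=\hM$. We put
$$
v(D)=\frac{\vol(D)}{\vol(M)},\qquad
\partial_\delta D=\{x\in\hM: d(x,\partial D)<\delta\}.
$$
Call $D$ \emph{$K$-regular} if the second fundamental form of $\partial D$
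satisfies $|\II|\le K$ and the inward normal exponential map embeds
$\partial D\times[0,1/K]$ in $D$. An exhaustion is \emph{regular} in the sense
of \cite{DM1} if its members are $K$-regular for a fixed $K$ and the F{\o}lner
condition
\begin{equation}\label{folner}
\vol(\partial_1D_k)=o(\vol D_k)
\end{equation}
holds. Regular exhaustions exist exactly when $\Gamma$ is amenable. For them,
the theorem of \cite{DM1,DM2} reads
\begin{equation}\label{limit}
\lim_{k\to\infty}\frac{b^j(D_k)}{v(D_k)}
=\lim_{k\to\infty}\frac{b^j(D_k,\partial D_k)}{v(D_k)}=b^j_{(2)}.
\end{equation}

We measure the boundary of an arbitrary domain by the integrals
$$
I_p(D)=\int_{\partial D}(1+|\II|)^p,\qquad p\ge0 .
$$
Throughout, $C$ denotes a constant depending only on the Riemannian covering
$\hM\to M$. Amenability is assumed only where this is stated.

\begin{theorem}\label{thm:A}
\begin{itemize}
\item[a)] For every domain $D$ and $1\le j\le n-1$,
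\begin{align*}
-C\,I_{j-1}(D)&\le b^j(D)-v(D)\,b^j_{(2)}\le C\,I_{n-1}(D),\\
-C\,I_{n-j-1}(D)&\le b^j(D,\partial D)-v(D)\,b^j_{(2)}\le C\,I_{n-1}(D).
\end{align*}
The upper bounds also hold for $j=0,n$, where $b^j_{(2)}=0$. In particular,
\eqref{limit} holds for every sequence of domains with
$I_{n-1}(D_k)=o(\vol D_k)$.
\item[b)] Let $1\le j\le n-1$ and $0\le p<n-1$. Every amenable covering has an
exhaustion satisfying \eqref{folner} and $I_p(D_k)=o(\vol D_k)$ for which
$b^j(D_k)/v(D_k)\to\infty$. The same is true for relative Betti numbers.
\item[c)] Let $2\le j\le n-1$ and $0\le p<j-1$. Some infinite cyclic covering
of a closed oriented $n$-manifold has an exhaustion with
$I_p(D_k)=o(\vol D_k)$ and
$$
\frac{b^j(D_k)}{v(D_k)}=\frac{b^{n-j}(D_k,\partial D_k)}{v(D_k)}
\longrightarrow b^j_{(2)}-1 .
$$
\end{itemize}
\end{theorem}

Thus every exponent in a) is optimal. No collar is needed, and the curvature
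of the boundary may be unbounded. If \eqref{folner} is assumed, the exact
obstruction to \eqref{limit} is topological.

\begin{theorem}\label{thm:B}
Put $e^j(D)=b^j(D)-v(D)b^j_{(2)}$ and define $e^j(D,\partial D)$ likewise.
\begin{itemize}
\item[a)] For every domain $D$ and every $j$, both numbers are at least
$-C\vol(\partial_1D)$, and
$$
\big|e^j(D)+e^{j+1}(D,\partial D)-b^j(\partial D)\big|\le C\vol(\partial_1D).
$$
\item[b)] For a sequence of domains satisfying \eqref{folner}, the relations
\eqref{limit} hold for all $j$ if and only if
$b^j(\partial D_k)=o(\vol D_k)$ for all $j$.
\end{itemize}
\end{theorem}

Both theorems rest on an estimate for heat operators. Let $\Delta_j$ be the
Laplacian on $L^2$ $j$-forms on $\hM$, and let $\Delta_j^D$ be the Laplacian on
$D$ with absolute or relative boundary conditions. We extend
$e^{-t\Delta_j^D}$ by zero to forms on $\hM$. For $t=\infty$ a heat operator
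means the projection onto harmonic forms. We write $\|\cdot\|_1$ for the trace
norm.

\begin{theorem}\label{thm:C}
\begin{itemize}
\item[a)] Let $D$ be any domain and $\chi$ the characteristic function of
$D\setminus\partial_1D$. For $0<t\le\infty$,
$$
\big\|\chi\,(e^{-t\Delta_j^D}-e^{-t\Delta_j})\big\|_1\le C\vol(\partial_1D).
$$
\item[b)] If $D$ is $K$-regular, then for $1\le t\le\infty$,
$$
\big|\Tr(e^{-t\Delta_j^D})-v(D)\Tr_\Gamma(e^{-t\Delta_j})\big|
\le C_K\vol_{n-1}(\partial D).
$$
\end{itemize}
\end{theorem}

The order of the error in b) cannot be improved. The case $t=\infty$ is a heat
kernel proof of \eqref{limit}. It uses no triangulation, and it does not need
the uniform decay hypothesis of \cite[Theorem 0.3]{DM1}.

There is also a pointwise estimate. Let $p_j^D$ and $k_j$ be the heat kernels
of $\Delta_j^D$ and $\Delta_j$, and put
$$
h(R)=\inf\Big\{\frac{\vol(\partial_1U)}{\vol(U)}:
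\emptyset\ne U\subset\hM\text{ open},\ \diam U<R\Big\}.
$$
By F{\o}lner's criterion, $\Gamma$ is amenable if and only if $h(R)\to0$ as
$R\to\infty$.

\begin{theorem}\label{thm:D}
\begin{itemize}
\item[a)] Let $x,y$ be points of a domain $D$, at distances $R_x,R_y\ge1$ from
$\partial D$. For $0<t\le\infty$,
$$
|p_j^D(t,x,y)-k_j(t,x,y)|\le C\sqrt{h(R_x)\,h(R_y)}.
$$
Hence, along every exhaustion of an amenable covering, $p_j^{D_k}\to k_j$
uniformly in $t\in(0,\infty]$ and locally uniformly in $(x,y)$.
\item[b)] Conversely, every finitely generated nonamenable group is the deck
group of a covering of a closed $8$-manifold for which this convergence fails
along every exhaustion, already for $t=\infty$, $j=3$ and absolute boundary
conditions.
\end{itemize}
\end{theorem}

\noindent{\bf Remarks.} For subcomplexes of a periodic triangulation, an error
in \eqref{limit} of the order of the boundary is implicit in the dimension
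counts of Cheeger and Gromov \cite{CG1,CG2} and Eckmann \cite{Ec}. The new
content of Theorems \ref{thm:A} and \ref{thm:B} is the passage to arbitrary
domains, with the sharp exponents and the exact criterion. The estimates of
\cite[Theorem 2.1, Proposition 3.1]{DM1} are restricted to bounded time
intervals. Li and Strohmaier \cite{LiS} have estimates on Euclidean domains
which are independent of the boundary condition, for times up to about the
squared distance to the boundary. The constants in Theorems \ref{thm:C} and
\ref{thm:D} do not depend on time at all. This uses the de Rham complex in an
essential way, and it fails for general nonnegative operators of Laplace type.
Theorem \ref{thm:D}\,a) may be regarded as a quantitative form of the
injectivity of reduced $L^2$ cohomology in ordinary cohomology \cite{CG2}.
Part b) is deduced from a theorem of Bartholdi \cite{Ba}.

Section 1 collects preliminary facts. Section 2 contains the main estimate,
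which concerns local solutions of a first order system and involves no boundary
condition. The four theorems are proved in Section 3. In Section 4 we give two
corollaries and two examples, one of which answers the final question of
\cite{DM1} in the negative.

\section{$L^2$ invariants and regular domains}

The function $\tr k_j(t,x,x)$ is $\Gamma$-invariant and nonincreasing in $t$.
Its integral over $M$ is $\Tr_\Gamma(e^{-t\Delta_j})$, and the value at
$t=\infty$ is $b^j_{(2)}$ \cite{At}. These numbers agree with the cellular
$L^2$ Betti numbers \cite{Do}.

Write $N_\delta(Z)$ for the open $\delta$-neighbourhood of a compact set $Z$.
Since $\hM$ has bounded geometry,
$\vol N_\delta(Z)\le C_\delta\vol N_1(Z)$. Moreover, any subset of $N_1(Z)$ is
covered by $C_r\vol N_1(Z)$ balls of radius $r$ centred in that subset. For a
$K$-regular domain the collar gives
\begin{equation}\label{collar}
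\vol_{n-1}(\partial D)\le C_K\vol(\partial_1D).
\end{equation}
The next four lemmas are standard. For the first, compare \cite{AS,CG3}.

\begin{lemma}\label{chop}
For every $\varepsilon>0$ there is a $K$ such that every nonempty compact set
$Z\subset\hM$ lies in the interior of a $K$-regular domain
$S\subset N_\varepsilon(Z)$.
\end{lemma}

\begin{proof}
Lift a fine finite partition of unity on $M$ to a partition of unity
$\{\psi_a\}$ on $\hM$ with supports of diameter less than $\varepsilon$. Let
$f$ be the sum of those $\psi_a$ whose supports meet $Z$. Fix a ball $B$ such
that every unit ball lies in a translate of $B$. For each $\gamma\in\Gamma$,
the function $f\circ\gamma$ agrees on $B$ with a member of a finite list of
compactly supported functions, and the list does not depend on $Z$. Let
$c\in(0,1)$ be a common regular value of these functions, and put
$S=\{f\ge c\}$. In every unit ball, $S$ agrees with a translate of one of
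finitely many fixed domains.
\end{proof}

\begin{lemma}\label{diag}
If $D$ is $K$-regular, then $\tr p_j^D(t,x,x)\le C_K$ for $x\in D$ and
$1\le t\le\infty$.
\end{lemma}

\begin{proof}
This is \cite[Lemma 2.3]{DM1}. We explain why derivatives of $\II$ do not
enter. The function $f=|e^{-t\Delta_j^D}\omega|^2$ satisfies
$(\partial_t+\Delta)f\le Cf$ by the Weitzenb\"ock formula, and either boundary
condition gives $|\partial_\nu f|\le CKf$ on $\partial D$. The collar yields
$\int_{\partial D}|u|\le C_K\int_D(|du|+|u|)$ for functions $u$. Together with
the Sobolev inequality on $\hM$, applied to extensions by zero, this gives a
Sobolev inequality on $D$ with constant $C_K$. Moser's iteration now gives
$\sup_xf(\frac12,x)\le C_K\|\omega\|^2$. This is the claim for $t=1$, and
$\tr p_j^D(t,x,x)$ is nonincreasing in $t$.
\end{proof}

\begin{lemma}\label{sheets}
For $x\in M$, let $n_D(x)$ be the number of points of $D$ above $x$. Then
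$\int_M|n_D-v(D)|\le C\vol_{n-1}(\partial D)$.
\end{lemma}

\begin{proof}
For a vector field $Y$ on $M$, the divergence theorem on $D$ gives
$|\int_Mn_D\operatorname{div}Y|\le\sup|Y|\vol_{n-1}(\partial D)$. So $n_D$ has
total variation at most $\vol_{n-1}(\partial D)$. Its mean is $v(D)$, and we
apply the $L^1$ Poincar\'e inequality on $M$.
\end{proof}

\begin{lemma}\label{CL}
For every domain, $\vol(\partial_1D)+\sum_jb^j(\partial D)\le C\,I_{n-1}(D)$.
\end{lemma}

\begin{proof}
The set $\partial_1D$ is the image of $\partial D\times(-1,1)$ under the normal
exponential map. By the Jacobi equation, the Jacobian of this map is at most
$C(1+|\II|)^{n-1}$.

Next, embed $M$ isometrically in some $\R^N$. The composite
$\partial D\to M\to\R^N$ is an immersion whose second fundamental form is at
most $C(1+|\II|)$. Its total absolute curvature is therefore at most
$C\,I_{n-1}(D)$. By Chern and Lashof \cite{CL}, the total absolute curvature
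is, up to normalization, the mean number of critical points of the height
functions. Almost all of these are Morse functions, so the Morse inequalities
finish the proof.
\end{proof}

\section{Not feeling the boundary for all times}

We work with complex forms of all degrees at once. On $\hM$ the operator $d$
has a unique closed extension between its minimal and maximal ones. On a domain
we use the maximal extension for absolute boundary conditions and the minimal
one for relative conditions. In each case $\delta=d^*$ and
$\Delta=\delta d+d\delta$. On their domains, $d$ and $\delta$ commute with
bounded functions of $\Delta$; see \cite{BL}. Since $\delta d$ and $d\delta$
have orthogonal ranges,
\begin{equation}\label{split}
e^{-t\Delta}=e^{-t\delta d}+e^{-td\delta}-1 .
\end{equation}
On pairs of forms consider the self-adjoint operator
$$
A(\alpha,\beta)=(\delta\beta,d\alpha),\qquad A^2=\delta d\oplus d\delta .
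$$
We denote it by $A$ on $\hM$ and by $A_D$ on $D$. For nonreal $z$ put
$\kappa=|z|/|\im z|\ge1$. The spectral theorem gives
\begin{equation}\label{res}
\|z(A-z)^{-1}\|\le\kappa,\qquad \|A(A-z)^{-1}\|\le\kappa .
\end{equation}

For a relatively compact open set $U\subset\hM$ let
$U^-=U\setminus\partial_1U$, and let
$$
\cB_z(U)=\{u=(\alpha,\beta)\in L^2(U):\ \delta\beta=z\alpha,\ d\alpha=z\beta\}.
$$
The equations are meant in the sense of distributions, with no boundary
condition. This is a closed subspace of $L^2(U)$. Its elements satisfy
$\delta\alpha=0$ and $d\beta=0$, hence $\Delta u=z^2u$, so they are smooth.

\begin{theorem}{\bf (Main estimate)}\label{main}
The restriction map $\cB_z(U)\to L^2(U^-)$ has trace norm at most
$C\kappa^{2n+1}\vol(\partial_1U)$.
\end{theorem}

The point is that the bound depends on $z$ only through its argument. We begin
with a local estimate. Fix $r\in(0,1/10]$ with $2r$ smaller than the
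injectivity radius of $M$. For $u\in\cB_z(U)$ and real
$\varphi\in C_c^\infty(U)$ we have
\begin{equation}\label{cut}
(A-z)(\varphi u)=(-\iota_{\nabla\varphi}\beta,\ d\varphi\wedge\alpha).
\end{equation}

\begin{lemma}\label{local}
If $B(x,2r)\subset U$ and $u\in\cB_z(U)$, then
$$
|u(x)|+\|u\|_{H^{2n}(B(x,r))}\le C\kappa^{2n}\|u\|_{L^2(B(x,2r))}.
$$
\end{lemma}

\begin{proof}
By the interior estimate for $\Delta^n$ and the Sobolev embedding, the left
side is at most $C(1+|z|^{2n})\|u\|_{L^2(B(x,3r/2))}$. If $|\im z|\le1$, then
$|z|\le\kappa$ and we are done. Otherwise note that \eqref{cut} gives
$\|\varphi u\|\le|\im z|^{-1}\|\,|d\varphi|\,u\|$. Applying this to $2n$ nested
cut-off functions, we obtain
$$
\|u\|_{L^2(B(x,3r/2))}\le C|\im z|^{-2n}\|u\|_{L^2(B(x,2r))},
$$
and the claim follows again.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume $U^-\ne\emptyset$. Let $\rho$ be the distance to
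$\hM\setminus U$. Choose a smooth function $\varphi:\hM\to[0,1]$ with
$|d\varphi|\le10$ which is $0$ where $\rho\le2/5$ and $1$ where $\rho\ge3/5$.
Lemma \ref{chop} provides a $K$-regular domain $L$, with $K$ independent of
$U$, such that
$$
\operatorname{supp}d\varphi\subset\operatorname{int}L,\qquad
L\subset\{3/10<\rho<7/10\}\subset\partial_1U .
$$
Let $\Delta_a$ and $\Delta_r$ be the absolute and relative Laplacians of $L$,
and let $P_a$ and $P_r$ be their spectral projections for $[0,1]$. By Lemma
\ref{diag}, these projections have rank at most $C\vol(L)$. Hence
$$
\cB^0=\{(\alpha,\beta)\in\cB_z(U):P_a(\alpha|_L)=0,\ P_r(\beta|_L)=0\}
$$
has codimension at most $C\vol(\partial_1U)$ in $\cB_z(U)$. We claim that
\begin{equation}\label{key}
\|\varphi u\|\le20\,\kappa\,\|u\|_{L^2(L)}\qquad\text{for }u\in\cB^0 .
\end{equation}

The operators $G_a=\delta\Delta_a^{-1}(1-P_a)$ and
$G_r=d\Delta_r^{-1}(1-P_r)$ on $L^2(L)$ have norm at most one. A smooth form on
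$L$ lies in the domain of $d$ for the absolute problem, and in the domain of
$\delta$ for the relative problem. So for $u=(\alpha,\beta)\in\cB^0$ we have on
$L$
\begin{align*}
\alpha&=dG_a\alpha+G_ad\alpha=dG_a\alpha+zG_a\beta,\\
\beta&=\delta G_r\beta+G_r\delta\beta=\delta G_r\beta+zG_r\alpha .
\end{align*}
Now $d$ anticommutes with $d\varphi\wedge$, and $\delta$ anticommutes with
$\iota_{\nabla\varphi}$. Thus \eqref{cut} becomes
$(A-z)(\varphi u)=Aw_1+zw_2$, where
$$
w_1=(-d\varphi\wedge G_a\alpha,\ \iota_{\nabla\varphi}G_r\beta),\qquad
w_2=(-\iota_{\nabla\varphi}G_r\alpha,\ d\varphi\wedge G_a\beta).
$$
Both $w_i$ are smooth, are supported in the interior of $L$, and have norm at
most $10\|u\|_{L^2(L)}$. Applying $(A-z)^{-1}$ and using \eqref{res}, we obtain
\eqref{key}.

Cover $L$ by $C\vol(\partial_1U)$ balls $B(x,r)$ with $x\in L$. The doubled
balls lie in $U$. The inclusion $H^{2n}(B(x,r))\to L^2(B(x,r))$ has $i$-th
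singular value at most $Ci^{-2}$. By Lemma \ref{local}, the restriction map
$\cB_z(U)\to L^2(L)$ therefore has trace norm at most
$C\kappa^{2n}\vol(\partial_1U)$. By \eqref{key}, on $\cB^0$ the map
$u\mapsto\varphi u$ is this restriction map followed by an operator of norm at
most $20\kappa$. On the orthogonal complement of $\cB^0$ it has norm at most
one and rank at most $C\vol(\partial_1U)$. Since $\varphi=1$ on $U^-$, the
theorem follows.
\end{proof}

Averaging over translates turns this into a pointwise bound.

\begin{cor}\label{point}
If $R\ge1$ and $u\in\cB_z(B(x,R))$, then
$$
|u(x)|^2\le C\kappa^{6n+1}h(R)\,\|u\|^2 .
$$
\end{cor}

\begin{proof}
Let $\|u\|=1$, and let $U$ be a nonempty open set with $\diam U<R$. Put
$q=\sum|u_i|^2$, where $\{u_i\}$ is an orthonormal basis of $\cB_z(U)$. Then
$\int_{U^-}q$ is the squared Hilbert--Schmidt norm of the restriction map in
Theorem \ref{main}. That map is a contraction, so
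$\int_{U^-}q\le C\kappa^{2n+1}\vol(\partial_1U)$.

Let $B=B(x,2r)$, and let $m$ be the number of $\gamma\in\Gamma$ with
$\gamma B\subset U^-$. For such $\gamma$ we have $\gamma^{-1}U\subset B(x,R)$.
Hence a translate of $u$ restricts to an element of $\cB_z(U)$ of norm at most
one, and $|u(y)|^2\le q(\gamma y)$ for $y\in B$. The balls $\gamma B$ are
disjoint, so
$$
m\int_B|u|^2\le C\kappa^{2n+1}\vol(\partial_1U).
$$
Every point of $U$ at distance at least $\diam M+2$ from $\partial U$ lies in
the Dirichlet fundamental domain centred at one of these points $\gamma x$.
Thus $m\vol(M)\ge\vol(U)-C_0\vol(\partial_1U)$. If
$\vol(\partial_1U)\le\vol(U)/(2C_0)$, then Lemma \ref{local} gives
$$
|u(x)|^2\le C\kappa^{6n+1}\frac{\vol(\partial_1U)}{\vol(U)} .
$$
In the opposite case the same bound follows from Lemma \ref{local} alone. Now
take the infimum over $U$.
\end{proof}

\section{Proofs of the main theorems}

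We prove the two heat kernel theorems first.

\begin{proof}[Proof of Theorem \ref{thm:C}]
Let $U=\operatorname{int}D$ and let $J:L^2(\hM)\to L^2(D)$ be restriction. The
operator
$$
W(z)=(z-A_D)^{-1}J-J(z-A)^{-1}
$$
has norm at most $2/|\im z|$. Its range lies in $\cB_z(U)$, because both terms
solve the same inhomogeneous equation in $U$. By Theorem \ref{main},
$$
\|\chi W(z)\|_1\le C\kappa^{2n+1}|\im z|^{-1}\vol(\partial_1D).
$$
Cauchy's formula gives
\begin{equation}\label{cauchy}
e^{-tA_D^2}J-Je^{-tA^2}=\frac1{2\pi i}\int e^{-tz^2}W(z)\,dz,
\end{equation}
where the contour is the boundary of the strip $|\im z|\le t^{-1/2}$. For
$z=t^{-1/2}(s\pm i)$ we have
\begin{equation}\label{scale}
|e^{-tz^2}|=e^{1-s^2},\qquad\kappa=\sqrt{1+s^2},\qquad\frac{|dz|}{|\im z|}=ds .
\end{equation}
So $\chi$ times the operator \eqref{cauchy} has trace norm at most
$C\vol(\partial_1D)$, for every $t>0$. By \eqref{split}, the sum of the two
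diagonal blocks of \eqref{cauchy} is $e^{-t\Delta^D}J-Je^{-t\Delta}$. This
proves a) for finite $t$. The case $t=\infty$ follows because the trace norm is
lower semicontinuous under strong convergence.

Now let $D$ be $K$-regular and $t\ge1$. Use a) on $D\setminus\partial_1D$ and
Lemma \ref{diag} on the rest of $D$, where $k_j(t,x,x)$ is bounded as well. We
get
$$
\Big|\Tr(e^{-t\Delta_j^D})-\int_Mn_D(x)\tr k_j(t,x,x)\,dx\Big|
\le C_K\vol(\partial_1D).
$$
Lemmas \ref{sheets} and \ref{CL} now give b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:D}]
a) The operator $T(z)=W(z)J^*$ on $L^2(D)$ satisfies $T(z)^*=T(\bar z)$. Hence
$T(z)=\Pi_zT(z)\Pi_{\bar z}$, where $\Pi_z$ is the orthogonal projection onto
$\cB_z(U)$. Let $E_x$ be evaluation at $x$ on $\cB_z(U)$, and $E'_y$ evaluation
at $y$ on $\cB_{\bar z}(U)$. Then $T(z)$ has the smooth kernel
$E_xT(z)(E'_y)^*$. By Corollary \ref{point}, this kernel has norm at most
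$$
C\kappa^{6n+1}|\im z|^{-1}\sqrt{h(R_x)h(R_y)} .
$$
The estimate for finite $t$ follows from \eqref{cauchy}, \eqref{scale} and
\eqref{split}. By elliptic regularity the heat kernels converge pointwise as
$t\to\infty$, which gives the remaining case.

b) Let $\Gamma$ be nonamenable. Bartholdi's construction gives a prime $\ell$
and an injective module homomorphism
$(\mathbb F_\ell\Gamma)^a\to(\mathbb F_\ell\Gamma)^b$ with $a>b$; see the proof
of Theorem 1.1 in \cite{Ba} and the exact sequence in Kielak's appendix there.
Lift its matrix to $\Z\Gamma$. The lift is injective, since a nonzero element
of its kernel could be divided by a power of $\ell$ and then reduced modulo
$\ell$.

Attach $b$ two-spheres at each vertex of a Cayley graph of $\Gamma$, and then
attach $a$ free orbits of three-cells according to the lifted matrix. The
result is a $\Gamma$-covering $\widehat Q$ of a finite $3$-complex $Q$. We have
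$H_3(\widehat Q;\R)=0$, whereas the third $L^2$ Betti number is at least
$a-b>0$. Replace $Q$ by a homotopy equivalent $3$-dimensional polyhedron in
$\R^9$, and let $M$ be the boundary of a smooth regular neighbourhood. By
general position, $M\to Q$ is $5$-connected. So the induced covering has
$H^3(\hM;\R)=0$ and $b^3_{(2)}>0$.

Let $\omega\ne0$ be an $L^2$ harmonic $3$-form on $\hM$. It is exact, so on
every domain it is orthogonal to the absolute harmonic forms. If the kernels
$p_3^{D_k}(\infty,\cdot,\cdot)$ converged locally uniformly to
$k_3(\infty,\cdot,\cdot)$, the corresponding projections $P_k$ would converge
weakly to the harmonic projection of $\hM$. Then
$0=\langle P_k\omega,\omega\rangle\to\|\omega\|^2$, a contradiction.
\end{proof}

To treat the Betti numbers of irregular domains we use a monotone quantity, in
the spirit of \cite{CG1}. Put
$$
b^j_!(D)=\rank\big(H^j(D,\partial D)\to H^j(D)\big).
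$$

\begin{proposition}\label{interior}
For every domain, $|b^j_!(D)-v(D)b^j_{(2)}|\le C\vol(\partial_1D)$.
\end{proposition}

\begin{proof}
Let $S$ be $K$-regular. The exact sequence of the pair gives
$0\le b^j(S)-b^j_!(S)\le b^j(\partial S)$. By Theorem \ref{thm:C}\,b) with
$t=\infty$, Lemma \ref{CL} and \eqref{collar},
$$
|b^j_!(S)-v(S)b^j_{(2)}|\le C_K\vol(\partial_1S).
$$
Apply Lemma \ref{chop} with $\varepsilon=1/2$ to $D\setminus\partial_1D$ and to
$D$. We get $K$-regular domains $S^\pm$ with
$$
D\setminus\partial_1D\subset S^-\subset D\subset S^+\subset D\cup\partial_1D,
\qquad\partial S^\pm\subset\partial_1D,
$$
where $S^-$ is taken to be empty if $D\subset\partial_1D$. Both
$\vol(\partial_1S^\pm)$ and $|v(S^\pm)-v(D)|$ are at most $C\vol(\partial_1D)$.
Finally, if $D\subset D'$, then the map $H^j(D,\partial D)\to H^j(D)$ factors
through $H^j(D',\partial D')\to H^j(D')$ by extension by zero and restriction.
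Hence $b^j_!(S^-)\le b^j_!(D)\le b^j_!(S^+)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
The exact sequence of $(D,\partial D)$ gives
$$
\big(b^j(D)-b^j_!(D)\big)+\big(b^{j+1}(D,\partial D)-b^{j+1}_!(D)\big)
=b^j(\partial D),
$$
and both brackets are nonnegative. So a) follows from Proposition
\ref{interior}, and b) follows from a).
\end{proof}

For the lower bounds in Theorem \ref{thm:A} we move a triangulation at random,
as in the deformation theorem of Federer and Fleming \cite{FF}. Choose vector
fields $Y_1,\dots,Y_q$ on $M$ whose $1$-jets span the space of all $1$-jets of
vector fields at every point. Let $g_\theta$ be the time one flow on $\hM$ of
the lift of $\sum\theta_aY_a$. It commutes with $\Gamma$. For $\theta$ in a
small closed ball $\Theta\subset\R^q$ about the origin, $g_\theta$ moves points
by less than $1$, and for every $x$ the map
\begin{equation}\label{subm}
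\theta\longmapsto(g_\theta x,\ d_xg_\theta)\in\operatorname{Hom}(T_x\hM,T\hM)
\end{equation}
is a submersion. Indeed, this holds at $\theta=0$ by the choice of the $Y_a$,
and it persists nearby because $M$ is compact. The following lemma is a crude
Riemannian substitute for the kinematic formula \cite{Ch}.

\begin{lemma}\label{kin}
Let $\sigma\subset\hM$ be a smoothly embedded $i$-simplex, $1\le i\le n-1$.
There is a constant $C_\sigma$, the same for all translates of $\sigma$, such
that for every domain $D$,
$$
\big|\{\theta\in\Theta:g_\theta\sigma\cap\partial D\ne\emptyset\}\big|
\le C_\sigma\int_{\partial D\cap N_2(\sigma)}(1+|\II|)^{i-1}.
$$
\end{lemma}

\begin{proof}
In this proof constants may depend on $\sigma$. Let $O\subset\R^i$ be the open
$3\varepsilon$-neighbourhood of the standard simplex. For small $\varepsilon$,
the parametrization of $\sigma$ extends to a smooth embedding $\phi$ of a
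neighbourhood of $\overline O$ into $N_{1/2}(\sigma)$. Put
$\phi_\theta=g_\theta\circ\phi$. For almost every $\theta$ this map is
transverse to $\partial D$, so that
$Z_\theta=O\cap\phi_\theta^{-1}(\partial D)$ is a hypersurface of $O$. Let
$\II_\theta$ be its Euclidean second fundamental form.

Suppose that $Z_\theta$ contains a point of the simplex. Every point of the
$\varepsilon$-ball about it then lies on a normal segment to $Z_\theta$ of
length at most $\varepsilon$. Comparing volumes, we get
\begin{equation}\label{hit}
1\le C\int_{Z_\theta}(1+|\II_\theta|)^{i-1}.
\end{equation}
Let $s$ be the signed distance to $\partial D$, and put $f=s\circ\phi_\theta$
and $w=(1+|\Hess s|)^{i-1}$. On $Z_\theta$ we have $|\nabla f|\le C$ and
$|\II_\theta|\le|\Hess f|/|\nabla f|$. So the integrand in \eqref{hit} is at
most $C(w\circ\phi_\theta)|\nabla f|^{1-i}$. By the coarea formula and Fatou's
lemma, the measure to be estimated is at most
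$$
C\liminf_{\eta\to0}\frac1{2\eta}\int_O\int_\Theta
\mathbf 1_{\{|f|<\eta\}}\,(w\circ\phi_\theta)\,|\nabla f|^{2-i}\,d\theta\,d\xi .
$$

Fix $\xi\in\overline O$. By \eqref{subm}, the map
$\theta\mapsto(y,\Lambda)=(\phi_\theta(\xi),d_\xi\phi_\theta)$ is a submersion
into the bundle $\operatorname{Hom}(\R^i,T\hM)$. By compactness, it carries
Lebesgue measure on $\Theta$ to a measure whose density is bounded uniformly in
$\xi$. This measure is supported where $y\in N_{3/2}(\sigma)$ and
$|\Lambda|\le C$. Now $\nabla f=\Lambda^*\nabla s(y)$, the vector $\nabla s(y)$
has length one, and $|a|^{2-i}$ is locally integrable on $\R^i$. Hence the
integral of $|\nabla f|^{2-i}$ over $\Lambda$ is bounded. We are left with
$$
C\liminf_{\eta\to0}\frac1{2\eta}\int_{N_{3/2}(\sigma)\cap\{|s|<\eta\}}w
\ \le\ C\int_{\partial D\cap N_2(\sigma)}(1+|\II|)^{i-1},
$$
since $|\Hess s|=|\II|$ on $\partial D$.
\end{proof}

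\begin{proof}[Proof of Theorem \ref{thm:A}\,a)]
The upper bounds follow from Theorem \ref{thm:B}\,a) and Lemma \ref{CL}.

For the lower bound, fix a smooth $\Gamma$-invariant triangulation of $\hM$ and
a vertex $x_0$. Let $\cF$ be the closed Dirichlet fundamental domain centred at
$x_0$. Let $\Omega$ be a finite connected subcomplex containing the closed ball
of radius $2\diam M+1$ about $x_0$. For $\theta\in\Theta$ put
$D_\theta=g_\theta^{-1}D$ and
\begin{align*}
V&=\{\gamma\in\Gamma:\gamma x_0\in D_\theta\},\\
E&=\{\gamma\in\Gamma:\text{the $j$-skeleton of $\gamma\Omega$ meets }
\partial D_\theta\}.
\end{align*}
Every vertex of $\Omega$ lies on an edge of $\Omega$. Summing Lemma \ref{kin}
over the simplices of dimensions $1,\dots,j$, we therefore get
$\int_\Theta\#E\,d\theta\le C\,I_{j-1}(D)$. The number $\#V$ is the value of
$n_D$ at the image of $g_\theta x_0$ in $M$, and by \eqref{subm} this point has
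a distribution with bounded density. So Lemma \ref{sheets} gives
$\int_\Theta|\#V-v(D)|\,d\theta\le C\,I_0(D)$. We can thus fix $\theta$ with
\begin{equation}\label{good}
\#E+|\#V-v(D)|\le C\,I_{j-1}(D).
\end{equation}

Let $V'=V\setminus E$. If $V'$ is empty, then $v(D)\le C\,I_{j-1}(D)$ and there
is nothing to prove. Otherwise put $Y=\bigcup_{\gamma\in V'}\gamma\Omega$. The
$j$-skeleton of $\Omega$ is connected, so the $j$-skeleton $Y^{(j)}$ lies in
$D_\theta$. Let $S\subset Y$ be the domain given by Lemma \ref{chop} for
$Z=\bigcup_{\gamma\in V'}\gamma\cF$ and $\varepsilon=1$. Then $v(S)\ge\#V'$.

A point of $\partial S$ lies in some $\gamma'\cF$ with $\gamma'\notin V'$, and
$d(\gamma'x_0,\gamma x_0)\le2\diam M+1$ for some $\gamma\in V'$. So
$\gamma'x_0$ is a vertex of $Y$, and $\gamma'\in V\setminus V'\subset E$. It
follows that $\vol(\partial_1S)\le C\,\#E$. By Proposition \ref{interior} and
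\eqref{good},
$$
b^j_!(S)\ge v(D)\,b^j_{(2)}-C\,I_{j-1}(D).
$$
For $Z'\subset\hM$ let $\rho_j(Z')$ be the rank of $H^j(\hM)\to H^j(Z')$.
Classes in $H^j(S,\partial S)$ extend by zero to $\hM$, and
$H^j(Y)\to H^j(Y^{(j)})$ is injective. Hence
$$
b^j_!(S)\le\rho_j(S)\le\rho_j(Y)=\rho_j(Y^{(j)})\le\rho_j(D_\theta)\le b^j(D).
$$
This proves the lower bound for $b^j(D)$.

All the arguments leading to this bound apply without change to forms and
cohomology with coefficients in the flat orientation line bundle $o$. The Hodge
star gives $b^j(D,\partial D)=b^{n-j}(D;o)$, and the corresponding identity
between $L^2$ Betti numbers. The relative bound follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}\,b) and c)]
b) Let $H\subset\R^n$ be an open tubular neighbourhood of a round sphere
$S^{n-1-j}$ if $j<n-1$, and an open ball if $j=n-1$. Then $\R^n\setminus H$ is
connected and $b^j(\R^n\setminus H)\ge1$. Remove from the interior of a domain
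$D$ a copy of $\varepsilon H$, placed in normal coordinates. The result is
homotopy equivalent to $D\vee(\R^n\setminus H)$. So $b^j$ increases by at least
one, while $I_p$ increases by $O(\varepsilon^{n-1-p})$.

Start with a regular exhaustion, and remove at least $k\vol(D_k)$ disjoint
copies from a small ball in $\operatorname{int}D_k\setminus D_{k-1}$. If
$\varepsilon$ is small enough, depending on $k$, then $\vol(D_k)$,
$\vol(\partial_1D_k)$ and $I_p(D_k)$ change by bounded amounts. This gives the
required exhaustion. For relative Betti numbers, use the holes belonging to
degree $n-j$ and duality.

c) Let $M=(S^1\times S^{n-1})\,\#\,(S^j\times S^{n-j})$ and unwrap the first
circle. Then $\hM$ is the connected sum of $\R\times S^{n-1}$ with one copy of
$S^j\times S^{n-j}$ at each integer. Let $X_k$ be the part lying over
$[-k!-\frac12,\,k!+\frac12]$. These domains form a regular exhaustion, so
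$b^j(X_k)/v(X_k)\to b^j_{(2)}$.

Let $G_k$ consist of one sphere $\{\mathrm{pt}\}\times S^{n-j}$ from each
summand in $X_k\setminus X_{k-1}$. If $j=n-1$, add to $G_k$ disjoint arcs in
$X_k\setminus X_{k-1}$ joining these circles to $\partial X_k$. In either case
$H_{n-j-1}(\partial X_k\cup G_k,\partial X_k)=0$. So
$H_{n-j}(X_k,\partial X_k\cup G_k)$ is the quotient of
$H_{n-j}(X_k,\partial X_k)$ by the classes of the spheres, which are linearly
independent.

Let $D_k$ be $X_k$ minus the $\varepsilon$-neighbourhood of $G_k$, with any
corners rounded on the scale $\varepsilon$. It is connected because $G_k$ has
codimension $j\ge2$. By duality,
$$
b^j(D_k)=b^j(X_k)-2\big(k!-(k-1)!\big).
$$
The new part of the boundary has area $O(\varepsilon^{j-1})$ and curvature
$O(\varepsilon^{-1})$. It thus contributes $O(\varepsilon^{j-1-p})$ to $I_p$,
with constants depending on $k$. Choose $\varepsilon$ so small that $I_p(D_k)$
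stays bounded and $v(D_k)=2\,k!+O(1)$. Then
$b^j(D_k)/v(D_k)\to b^j_{(2)}-1$.
\end{proof}

\noindent{\bf Remark.} Take holes of a fixed small size in the proof of b), and
place one in each of $c\vol_{n-1}(\partial D_k)$ disjoint balls of fixed radius
in the collar. The domains remain uniformly regular, and $e^j$ increases by at
least $c\vol_{n-1}(\partial D_k)$. So in no amenable covering can the error in
Theorem \ref{thm:C}\,b) be replaced by $o(\vol_{n-1}\partial D)$.

\section{Further results on the spectrum of the Laplacian}

Let $N_j^{(k)}(\lambda)$ be the number of eigenvalues of $\Delta_j^{D_k}$ in
$[0,\lambda]$, and let $N_{j,\Gamma}(\lambda)$ be the von Neumann spectral
function of $\Delta_j$. Corollary 4.4 of \cite{DM1} gives a condition on
$N_j^{(k)}$ which implies a bound on the Novikov--Shubin invariant. Once a
boundary term is allowed, the condition is also necessary.

\begin{cor}
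Let $\{D_k\}$ be a regular exhaustion and $a>0$. Then
$N_{j,\Gamma}(\lambda)-b^j_{(2)}=O(\lambda^a)$ as $\lambda\to0$ if and only if
there is a constant $C'$ such that
$$
N_j^{(k)}(\lambda)-N_j^{(k)}(0)\le
C'\big(\lambda^a\vol(D_k)+\vol_{n-1}(\partial D_k)\big)
$$
for all $k$ and all $\lambda\in(0,1]$.
\end{cor}

\begin{proof}
The first condition gives $\Tr_\Gamma(e^{-t\Delta_j})-b^j_{(2)}=O(t^{-a})$ for
$t\ge1$. Moreover,
$$
N_j^{(k)}(\lambda)-N_j^{(k)}(0)\le
e\,\big(\Tr(e^{-\Delta_j^{D_k}/\lambda})-N_j^{(k)}(0)\big).
$$
Now apply Theorem \ref{thm:C}\,b) with $t=1/\lambda$ and with $t=\infty$. For
the converse, divide by $v(D_k)$ and let $k\to\infty$. The normalized counting
functions converge at $0$ by \eqref{limit}, and at the continuity points of
$N_{j,\Gamma}$ by \cite[Corollary 4.1]{DM1}.
\end{proof}

We also obtain a rate in L\"uck's approximation theorem \cite{Lu} for amenable
groups. See \cite{CW} for rates in terms of the spectrum near zero.

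\begin{cor}
Let $\Gamma'\subset\Gamma$ have finite index, and suppose that every ball of
radius $R\ge1$ in $\hM$ embeds in $M'=\hM/\Gamma'$. For $0<t\le\infty$,
$$
\Big|\frac{\Tr(e^{-t\Delta_j^{M'}})}{[\Gamma:\Gamma']}
-\Tr_\Gamma(e^{-t\Delta_j})\Big|\le C\,h(R).
$$
In particular, $|b^j(M')/[\Gamma:\Gamma']-b^j_{(2)}|\le C\,h(R)$.
\end{cor}

\begin{proof}
Repeat the proof of Theorem \ref{thm:D}\,a) with $U=B(x,R)$, taking for $T(z)$
the difference of the compressions to $L^2(U)$ of the resolvents on $M'$ and on
$\hM$. The two heat kernels then differ by at most $Ch(R)$ at $(x,x)$.
Integrate over $M'$.
\end{proof}

If $\Gamma$ is virtually nilpotent, volume doubling gives $h(R)\le C/R$. This
rate is attained, both here and in Theorem \ref{thm:D}, for $\Gamma=\Z$, $j=0$
and $t=\infty$ (with absolute boundary conditions in the latter).

One might hope that \eqref{limit} extends to the multiplicities of positive
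eigenvalues. It does not.

\vspace{.1in}

\noindent{\bf Example 1.} We use a covering with $L^2$ eigenfunctions, as in
\cite{KOS}. Give $\hM=\R^2\times\R/2\pi\Z$ the metric
$dx^2+dy^2+(d\tau-2\pi x\,dy)^2$. It is a $\Z^2$-covering of a Heisenberg
nilmanifold. On functions $e^{im\tau}f(x,y)$, the Laplacian is $m^2$ plus the
Landau Hamiltonian with field $2\pi m$. So $\lambda_0=1+2\pi$ is an eigenvalue
whose eigenspace has $\Gamma$-dimension $2$.

Let $D_k$ be the preimage of the disc of radius $k$, with Dirichlet conditions.
The eigenvalues with $m\ne0$ exceed $\lambda_0$, since a Landau ground state
cannot have compact support. Those with $m=0$ are the eigenvalues of the disc.
By Weyl's law, the multiplicity of $\lambda_0$ on $D_k$ is $o(\vol D_k)$.

Restricted to the sector $m=1$, the operator $\Delta_0-\lambda_0$ is a
nonnegative operator of Laplace type on a line bundle over $\R^2$. Its kernel
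has positive density, while its Dirichlet kernels vanish. So Theorem
\ref{thm:C} does not extend to such operators.

\vspace{.1in}

Finally, Dodziuk and Mathai ask at the end of \cite{DM1} whether, for
$\lambda>0$ and a regular exhaustion, the zeta functions of
$\Delta_j^{D_k}+\lambda$, divided by $v(D_k)$, converge near $s=0$ to the $L^2$
zeta function. By Theorem \ref{thm:C}, large times cause no difficulty. Small
times do, because regularity does not control the derivatives of $\II$.

\vspace{.1in}

\noindent{\bf Example 2.} Let $\hM=\R^2\times T^3$ cover a flat five-torus. Let
$D_k=\Omega_k\times T^3$, where $\Omega_k$ is bounded by the polar curve
$\varrho=k+\frac14k^{-2}\sin(k^2\vartheta)$. The curvature $\varkappa$ of this
curve is bounded uniformly in $k$, and the exhaustion is regular. However,
$\int(\varkappa')^2\ge ck^3$ for large $k$, where the derivative and the
integral are taken with respect to arc length.

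The Dirichlet heat trace of a smooth plane domain has an expansion
$\sum_{m\ge0}a_mt^{(m-2)/2}$. Here $a_1$ and $a_3$ are universal multiples of
the length of the boundary and of $\int\varkappa^2$, and
$a_5=c_1\int\varkappa^4+c_2\int(\varkappa')^2$ with universal constants and
$c_2\ne0$ \cite{Sm,Me}. The heat trace of $T^3$ is $c_3t^{-3/2}+O(t^\infty)$
with $c_3>0$. So for $j=0$ and relative boundary conditions, the normalized
zeta function takes at $s=0$ the value
$$
\frac{c_3}{v(D_k)}\Big(a_5-\lambda a_3+\frac{\lambda^2}{2}a_1\Big).
$$
Since $v(D_k)=O(k^2)$, this is unbounded as $k\to\infty$. The question, as
posed, therefore has a negative answer.

\end{document}
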